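\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\secat}{\mathsf{secat}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\Mwgt}{\mathrm{Mwgt}}
\newcommand{\Swgt}{\mathrm{Swgt}}
\newcommand{\Z}{\mathbb{Z}}
\def\C{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Secondary module weight and the join of two Hopf maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grant's theorem that the twistor bundle $\C P^5\to\Ha P^2$ has sectional category and mod $2$ secondary module weight equal to $2$, but module weight $1$. One explicit formula describes the fibred join through dimension $8$, and shows that its $8$-cell is attached to the fibre by the join of two Hopf maps. Grant's second example, a two-cell complex, is settled by the same criterion.
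\end{abstract}

\maketitle

\section{Introduction}

For a fibration $q:E\to B$, the \emph{sectional category} $\secat(q)$ is the least $k$ for which $B$ is a union of $k+1$ open sets carrying local sections of $q$. When $B$ is paracompact, Schwarz \cite{Schwarz} proved that $\secat(q)\le k$ exactly when the fibred join $q(k):E(k)\to B$ of $k+1$ copies of $q$ has a section. We need only $E(0)=E$ and $E(1)$. Points of $E(1)$ are formal sums $t_0e_0+t_1e_1$, where $e_0$ and $e_1$ lie in one fibre of $q$, the weights $t_i\ge0$ add up to $1$, and a term of weight $0$ is ignored.

Throughout, cohomology has coefficients in $\F_2$, and $\A_2$ is the Steenrod algebra. A section of $q(k)$ induces a left inverse, or \emph{retraction}, of $q(k)^*$. The more structure this retraction is asked to preserve, the better the resulting lower bound for $\secat(q)$.

\begin{defn}
Consider the maps $q(k)^*:H^*(B)\to H^*(E(k))$.
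\begin{enumerate}
\item The \emph{weight} $\wgt(q;\F_2)$ is the least $k$ for which $q(k)^*$ is injective.
\item The \emph{module weight} $\Mwgt(q;\F_2)$ is the least $k$ for which $q(k)^*$ has an $\A_2$-linear retraction.
\item The \emph{secondary module weight} $\Swgt(q;\F_2)$ is the least $k$ for which $q(k)^*$ has an $\A_2$-linear retraction commuting, modulo indeterminacy, with every secondary operation based on a relation among stable primary operations.
\end{enumerate}
\end{defn}

For these notions see Farber--Grant \cite{FG08}, Iwase--Kono \cite{IwaseKono} and Grant \cite{Grant}, respectively. Naturality of the operations gives
\begin{equation}\label{eq:chain}
\wgt(q;\F_2)\le\Mwgt(q;\F_2)\le\Swgt(q;\F_2)\le\secat(q).
\end{equation}

Grant showed by two examples that the middle inequality can be strict. The first is the \emph{twistor bundle} $q:\C P^5\to\Ha P^2$, the $S^2$-bundle which assigns to a complex line in $\Ha^3$ its quaternionic span. The value of its sectional category had been asked for by Chakraborty \cite{Chakra}.

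\begin{thm}[{\cite[Theorem 1.2]{Grant}}]\label{thm:twistor}
For the twistor bundle $q:\C P^5\to\Ha P^2$,
\[
\secat(q)=\Swgt(q;\F_2)=2,\qquad \Mwgt(q;\F_2)=1,\qquad \wgt(q;\F_2)=0.
\]
\end{thm}

In the second example $q$ is the based path fibration of a space $X$. Then $\secat(q)$ is the Lusternik--Schnirelmann category $\cat(X)$, and we write $X$ in place of $q$ in the three weights.

\begin{thm}[{\cite[Theorem 1.3]{Grant}}]\label{thm:2cell}
Let $X=S^3\cup_\alpha e^8$, where $\alpha=\omega\circ\eta$ for generators $\omega\in\pi_6(S^3)$ and $\eta\in\pi_7(S^6)$. Then
\[
\cat(X)=\Swgt(X;\F_2)=2,\qquad \Mwgt(X;\F_2)=\wgt(X;\F_2)=1.
\]
\end{thm}

In this paper we give simpler proofs of both theorems. As in \cite{Grant}, the point is that the secondary operation $\Phi$ arising from $Sq^3Sq^1+Sq^2Sq^2=0$ is nonzero on $H^5(E(1))$. Grant evaluates $\Phi$ by applying Harper's compatibility theorem \cite[Proposition 4.2.2]{Harper} to an auxiliary cofibre sequence, whose Steenrod squares must first be determined. For the twistor bundle he uses the Thom isomorphism and Stiefel--Whitney classes of a pulled-back bundle. For $X$ he uses Adams--Hilton models, two theorems of Ganea, and a calculation of Kono and Kozima for $\operatorname{Spin}(5)$.

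We need none of these. For the twistor bundle, formula \eqref{eq:f} below maps the double mapping cylinder of
\[
S^4\xleftarrow{\ \nu\ }S^7=S^3*S^3\xrightarrow{\ h*h\ }S^2*S^2=S^5
\]
into $E(1)$, where $\nu$ and $h$ are Hopf maps. Collapsing $S^4$ leaves the mapping cone of $h*h\simeq\eta\circ\eta$, which is the textbook example of a space with $\Phi\ne0$. A cell structure of this shape is deduced in \cite[Remark 3.5]{Grant} as a consequence of the calculation of $\Phi$. Our observation is that it can be written down directly, which makes that calculation unnecessary.

Section 2 proves the textbook fact and derives from it a criterion that serves for both theorems. Section 3 treats the twistor bundle. Section 4 treats $X$, using James's splitting of $\Sigma\Omega S^3$. That section adapts an argument of Vandembroucq, based on work of Gilbert \cite{Gilbert}, which appears in \cite[Remark 4.5]{Grant} as an alternative way to compute one Steenrod square in $\Sigma\Omega(S^3\cup_\omega e^7)$.

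\section{Secondary cohomology operations}

We recall the definition of the one operation that we use; see \cite[Chapter 4]{Harper}. Write $K_n=K(\F_2,n)$, with fundamental class $\iota_n$. Let $P$ be the homotopy fibre of $(Sq^1,Sq^2):K_5\to K_6\times K_7$, so that there is a fibration
\[
K_5\times K_6\xrightarrow{\ i\ }P\longrightarrow K_5.
\]
The Adem relation $Sq^3Sq^1+Sq^2Sq^2=0$ provides a class $\phi\in H^8(P)$ with
\[
i^*\phi=Sq^3\iota_5+Sq^2\iota_6.
\]
A class $y\in H^5(Z)$ lifts to a map $\tilde y:Z\to P$ if and only if $Sq^1y=0$ and $Sq^2y=0$. In that case $\Phi(y)$ is defined to be $\tilde y^*\phi\in H^8(Z)$, taken modulo the \emph{indeterminacy} $Sq^3H^5(Z)+Sq^2H^6(Z)$. This is independent of the lift and natural in $Z$.

For $n\ge3$, let $\eta$ denote the generator of $\pi_{n+1}(S^n)\cong\Z/2$. Its mapping cone is an iterated suspension of $\C P^2$, so $Sq^2$ is nonzero on $H^n(S^n\cup_\eta e^{n+2})$. Put
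\[
\eta^2=\eta\circ\eta\in\pi_7(S^5),\qquad C=S^5\cup_{\eta^2}e^8,
\]
and let $u$ generate $H^5(C)$. Since $H^6(C)=H^7(C)=0$ and $Sq^3=Sq^1Sq^2$, the class $\Phi(u)$ is defined and has no indeterminacy. The next lemma goes back to Adem \cite{Adem}; see also \cite[pp.~95--97]{Harper}.

\begin{lem}\label{lem:eta}
The class $\Phi(u)\in H^8(C)$ is nonzero. In particular, $\eta^2\ne0$.
\end{lem}

\begin{proof}
Choose a lift $\tilde u:C\to P$ of $u$. Let $D=S^6\cup_\eta e^8$, and extend $\eta:S^6\to S^5$ to a map $\psi:D\to C$. As $H^5(D)=0$, we have $\tilde u\psi\simeq i\circ(0,v)$ for some $v\in H^6(D)$, and hence $\psi^*\Phi(u)=Sq^2v$.

If $v$ were zero, then $\tilde u|_{S^5}\circ\eta$ would be null-homotopic, so $\tilde u|_{S^5}$ would extend to a map $S^5\cup_\eta e^7\to P$. This is impossible, because $Sq^2$ does not kill the generator of $H^5(S^5\cup_\eta e^7)$. So $v\ne0$, whence $Sq^2v\neq0$ and $\Phi(u)\ne0$.

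Finally, if $\eta^2$ were zero then $u$ would be pulled back from $S^5$, where $\Phi$ vanishes.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $q:E\to B$ be a fibration such that $H^n(B)=0$ for all $n\ge5$ other than $n=8$. Suppose that:
\begin{enumerate}
\item[(a)] $q(1)^*$ is bijective in degrees at most $4$ and in degree $8$, the group $H^6(E(1))$ is zero, and $Sq^1$ vanishes on $H^7(E(1))$;
\item[(b)] there are maps $E(1)\xleftarrow{f}Y\xrightarrow{g}C$ such that $f^*$ is bijective in degrees $5$ through $8$ and $g^*$ is nonzero in degree $8$.
\end{enumerate}
Then $\Mwgt(q;\F_2)\le1$ and $\Swgt(q;\F_2)\ge2$.
\end{prop}

\begin{proof}
By (a), the three operations
\begin{equation}\label{eq:squares}
Sq^1:H^7\to H^8,\qquad Sq^2:H^6\to H^8,\qquad Sq^3=Sq^1Sq^2:H^5\to H^8
\end{equation}
vanish in $E(1)$. So the sum $N$ of the groups $H^n(E(1))$ with $n\ge5$ and $n\ne8$ is an $\A_2$-submodule. The map $q(1)^*$ is injective and its image is complementary to $N$. Projection along $N$ is therefore an $\A_2$-linear retraction, and $\Mwgt(q;\F_2)\le1$.

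The vanishing of \eqref{eq:squares} also shows that $\Phi$ has no indeterminacy in $E(1)$, and hence, by (b), none in $Y$. Define $y\in H^5(E(1))$ by $f^*y=g^*u$. Then $Sq^1y$ and $Sq^2y$ are zero, since their images under $f^*$ are. By Lemma \ref{lem:eta},
\[
f^*\Phi(y)=\Phi(g^*u)=g^*\Phi(u)\ne0.
\]
Thus $\Phi(y)=q(1)^*x$ for a nonzero $x\in H^8(B)$. Since $H^5(B)=H^6(B)=0$, a retraction $r$ of $q(1)^*$ commuting with $\Phi$ would give
\[
x=r\Phi(y)=\Phi(ry)=\Phi(0)=0
\]
with no indeterminacy. So there is no such retraction. Nor is there one for $q(0)^*$, as its composite with the restriction $H^*(E(1))\to H^*(E)$ would be one for $q(1)^*$. Hence $\Swgt(q;\F_2)\ge2$.
\end{proof}

\section{Proof of Theorem \ref{thm:twistor}}

Here $E=\C P^5$ and $B=\Ha P^2$. Scalars act on $\Ha^3$ from the right, and we write $\langle x\rangle=x\C$, so that $q\langle x\rangle=x\Ha$. On the three charts $\{x_i\ne0\}$ of $B$ there are local sections
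\[
s_i(x\Ha)=\langle x\bar x_i\rangle,\qquad i=0,1,2.
\]
They are well defined because replacing $x$ by $x\lambda$ multiplies $x\bar x_i$ by the real number $|\lambda|^2$. Hence $\secat(q)\le2$.

\begin{lem}\label{lem:primary}
We have $\wgt(q;\F_2)=0$ and $\Mwgt(q;\F_2)\ge1$.
\end{lem}

\begin{proof}
Since $H^3(B)=0$, the Gysin sequence shows that $q^*$ is injective. The generators $a\in H^4(B)$ and $b\in H^2(E)$ therefore satisfy $q^*a=b^2=Sq^2b$. An $\A_2$-linear map $H^*(E)\to H^*(B)$ kills $b$, because $H^2(B)=0$. It then kills $q^*a$, and so is not a retraction.
\end{proof}

We identify the fibre $S^2$ of $q$ over $p=[0:0:1]$ with the space of complex lines in $\Ha$. The fibre of $q(1)$ over $p$ is $S^5=S^2*S^2$. Since $H^6(B)=0$, the Gysin sequence of $q(1)$ breaks into short exact sequences
\[
0\to H^n(B)\xrightarrow{\,q(1)^*\,}H^n(E(1))\to H^{n-5}(B)\to0.
\]
These give condition (a) of Proposition \ref{prop:criterion}, and more precisely
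\begin{equation}\label{eq:coh}
\begin{gathered}
H^5(E(1))\xrightarrow{\cong}H^5(S^5),\qquad H^8(B)\xrightarrow{\cong}H^8(E(1)),\\
H^6(E(1))=H^7(E(1))=0.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:main}
The twistor bundle satisfies condition \textup{(b)} of Proposition \ref{prop:criterion}.
\end{lem}

\begin{proof}
For $v=(v_0,v_1)$ in the unit sphere $S^7\subset\Ha^2$, put
\[
\nu(v)=[v_0:v_1:0]\in\Ha P^1=S^4,\qquad
\mu(v)=|v_0|^2\langle\bar v_0\rangle+|v_1|^2\langle\bar v_1\rangle\in S^2*S^2.
\]
Let $Y$ be the double mapping cylinder obtained from $S^4\sqcup(S^7\times[0,1])\sqcup S^5$ by identifying $(v,0)$ with $\nu(v)$ and $(v,1)$ with $\mu(v)$. Writing $w=((1-t)v_0,\,(1-t)v_1,\,t)\in\Ha^3\setminus\{0\}$, define
\begin{equation}\label{eq:f}
f(v,t)=|v_0|^2\langle w\bar v_0\rangle+|v_1|^2\langle w\bar v_1\rangle.
\end{equation}
Both complex lines lie in $w\Ha$, and each is defined and continuous wherever its weight is nonzero. So $f$ is a continuous map $S^7\times[0,1]\to E(1)$. At the two ends,
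\[
f(v,0)=|v_0|^2s_0(\nu(v))+|v_1|^2s_1(\nu(v)),\qquad f(v,1)=\mu(v),
\]
and the first expression depends only on $\nu(v)$. Thus we obtain a map $f:Y\to E(1)$ whose restriction to $S^5$ is the inclusion of the fibre over $p$.

The composite $q(1)f$ sends $(v,t)$ to $w\Ha$. It induces the usual homeomorphism from $Y/S^5=S^4\cup_\nu e^8$ to $B$. By the exact sequence of the pair $(Y,S^5)$, the statements \eqref{eq:coh} remain true with $Y$ in place of $E(1)$ and $q(1)f$ in place of $q(1)$. Hence $f^*$ is bijective in degrees $5$ through $8$.

Under the identification $S^7=S^3*S^3$ we have $\mu=h*h$, where $h:S^3\to S^2$ is the Hopf map $\lambda\mapsto\langle\bar\lambda\rangle$. So $\mu$ is the composite
\[
S^3*S^3\xrightarrow{\ 1*h\ }S^3*S^2\xrightarrow{\ h*1\ }S^2*S^2.
\]
Joining with a sphere is iterated suspension, so each of these two maps represents $\eta$. Therefore $Y/S^4=S^5\cup_\mu e^8\simeq C$. The collapse map $g:Y\to Y/S^4\simeq C$ is an isomorphism on $H^8$, as $H^7(S^4)=H^8(S^4)=0$.
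\end{proof}

Proposition \ref{prop:criterion} now gives $\Mwgt(q;\F_2)\le1$ and $\Swgt(q;\F_2)\ge2$. Together with Lemma \ref{lem:primary}, the bound $\secat(q)\le2$ and \eqref{eq:chain}, this proves Theorem \ref{thm:twistor}. \qed

\begin{rem}
For $t<1$, formula \eqref{eq:f} is the section of $q(1)$ over $B\setminus\{p\}$ that Schwarz's partition of unity construction produces from $s_0$ and $s_1$. The map $\mu$ records its limits along the rays into $p$. In the language of \cite{BH,GGV}, the formula exhibits $h*h$ as a Hopf invariant of the attaching map of the top cell of $B$.
\end{rem}

\section{Proof of Theorem \ref{thm:2cell}}

For the based path fibration of $X$, the map $q(1)$ is homotopy equivalent over $X$ to the evaluation $\varepsilon:\Sigma\Omega X\to X$ \cite[Chapter 1]{CLOT}. We write $\gamma^\flat:A\to\Omega Z$ for the adjoint of a map $\gamma:\Sigma A\to Z$.

We use two classical theorems of James \cite{James55,James57}. First, there is a splitting
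\[
\Sigma\Omega S^3\simeq S^3\vee S^5\vee S^7\vee\cdots.
\]
Let $j:\Sigma\Omega S^3\to S^5$ be the projection, and let $H(\gamma)=j\circ\Sigma\gamma^\flat\in\pi_n(S^5)$ be the James--Hopf invariant of $\gamma\in\pi_n(S^3)$. Second, the EHP sequence
\[
\pi_6(S^3)\xrightarrow{\ H\ }\pi_6(S^5)\longrightarrow\pi_4(S^2)\xrightarrow{\ \Sigma\ }\pi_5(S^3)
\]
is exact after localization at $2$. The following consequence is well known; compare \cite[(5.3)]{Toda}.

\begin{lem}\label{lem:hopf}
We have $H(\alpha)=\eta^2$.
\end{lem}

\begin{proof}
The group $\pi_4(S^2)\cong\Z/2$ is generated by $h\circ\eta$, where $h$ is the Hopf map. The third suspension of this class is $\eta^2$, which is nonzero by Lemma \ref{lem:eta}. So the last map in the EHP sequence is injective, $H$ maps onto $\pi_6(S^5)\cong\Z/2$, and $H(\omega)=\eta$. Since $\eta:S^7\to S^6$ is a suspension, $\alpha^\flat=\omega^\flat\circ\eta$. Hence $H(\alpha)=H(\omega)\circ\eta=\eta^2$.
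\end{proof}

Let $\chi:(\Sigma D^7,\Sigma S^6)\to(X,S^3)$ be the characteristic map of the $8$-cell. Its adjoint $\chi^\flat$ extends the inclusion of $\Omega S^3$ to a map
\[
\ell:L=\Omega S^3\cup_{\alpha^\flat}e^7\longrightarrow\Omega X.
\]
Put $Y=\Sigma L=\Sigma\Omega S^3\cup_{\Sigma\alpha^\flat}e^8$ and $f=\Sigma\ell:Y\to\Sigma\Omega X$. Approximations of this kind are due to Gilbert \cite[Proposition 4.3]{Gilbert}; we prove what we need.

\begin{lem}\label{lem:model}
The map $f^*$ is bijective in degrees at most $8$.
\end{lem}

\begin{proof}
The pair $(X,S^3)$ is $7$-connected, and $\chi$ generates $\pi_8(X,S^3)\cong\Z$. So $(\Omega X,\Omega S^3)$ is $6$-connected, and $\chi^\flat$ generates $\pi_7(\Omega X,\Omega S^3)\cong\Z$. By the relative Hurewicz theorem and universal coefficients, the map $\ell^*:H^n(\Omega X,\Omega S^3)\to H^n(L,\Omega S^3)$ is bijective for $n\le7$. The five lemma, together with $H^7(\Omega S^3)=0$ when $n=7$, shows that $\ell^*:H^n(\Omega X)\to H^n(L)$ is bijective for $n\le7$. Now suspend.
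\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2cell}]
The attaching map $\alpha^\flat=\omega^\flat\circ\eta$ factors through $S^5$, so it is zero on reduced integral homology. Thus $\tilde H_n(Y;\Z)$ is $\Z$ for $n=3,5,7,8$ and is zero for all other $n\le8$. In particular $H^6(Y)=0$, the Bockstein $Sq^1$ vanishes on $H^7(Y)$, and $H^8(Y)\cong\F_2$ is generated by the class of the attached $8$-cell. The composite $\varepsilon f:Y\to X$ is the identity on the bottom sphere $S^3$ and is $\chi$ on that cell. So $(\varepsilon f)^*$ is bijective in degrees at most $4$ and in degree $8$. By Lemma \ref{lem:model}, condition (a) of Proposition \ref{prop:criterion} holds.

By Lemma \ref{lem:hopf} we have $j\circ\Sigma\alpha^\flat\simeq\eta^2$. So $j$ extends to a map $g:Y\to C$ of degree one on the $8$-cell, and condition (b) holds too. Therefore $\Mwgt(X;\F_2)\le1$ and $\Swgt(X;\F_2)\ge2$.

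The based path space is contractible and $H^3(X)\ne0$, so $\wgt(X;\F_2)\ge1$. Attaching a cell raises category by at most one, so $\cat(X)\le\cat(S^3)+1=2$. The theorem follows from \eqref{eq:chain}.
\end{proof}

\begin{rem}
Grant points out that his proof of Theorem \ref{thm:2cell} makes no use of higher Hopf invariants \cite[Remark 4.8]{Grant}. Ours does use one, through Lemma \ref{lem:hopf}, and owes part of its brevity to this.
\end{rem}

\end{document}
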